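\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Bt}{\widetilde{B}}

\title{Singular FIOs in SAR Imaging: A Short Proof for\\
Transmitter and Receiver at Different Speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of the theorem of Ambartsoumian,
Felea, Krishnan, Nolan and Quinto on bistatic synthetic aperture radar with
two antennas traveling along one line at unequal speeds. The theorem places
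the normal operator $\Fc^*\Fc$ in $I^{3,0}(\Delta,C_1)$ if the antennas head
the same way, and in a sum of three such classes if they head opposite ways.
An elementary factorization turns the phase of $\Fc^*\Fc$, wherever it is
degenerate, into $\theta(z_0+r^2z_1)$ or $\theta(z_0+rz_1z_2)$. One
calculation then identifies both integrals from the definition of $I^{p,l}$.
We use no composition theorem for singular Fourier integral operators, no
normal form for folding canonical relations, and no iterated regularity.
\end{abstract}

\section{Introduction}

In bistatic synthetic aperture radar (SAR), one moving antenna illuminates
the ground and a second one records the echo; see \cite{CB} for background.
After linearization the data are $\Fc V$, where $V$ is the reflectivity of
the ground and $\Fc$ is a Fourier integral operator (FIO). Backprojection
produces the image $\Fc^*\Fc V$. The kernel of $\Fc^*\Fc$ therefore
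determines where false singularities, or \emph{artifacts}, can occur and how
strong they can be.

For a straight flight path this kernel is described by the paired Lagrangian
classes $I^{p,l}$ of Melrose--Uhlmann \cite{MU} and Guillemin--Uhlmann
\cite{GuU}. The monostatic case is due to Nolan--Cheney \cite{NC} and Felea
\cite{Felea}. Constant offset was treated in \cite{KQ}, and a common midpoint
in \cite{AFKNQ1}. Ambartsoumian, Felea, Krishnan, Nolan and Quinto
\cite{AFKNQ2} handled different speeds. They found that antennas moving apart
produce a second artifact $C_2$ in addition to the mirror image $C_1$.

The proof in \cite{AFKNQ2}, the only one we know of, has three main parts.
The pair $(\Delta,C_1)$ is treated by iterated regularity \cite{GrU2}, with
six generators expanded in prolate spheroidal coordinates. The pairs
involving $C_2$ are treated by the composition theorem for two-sided folds of
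Nolan and Felea \cite{Nolan,Felea}, together with results of Melrose and
Taylor \cite{MT}. To separate these two situations, $\Fc$ is cut into pieces
and their cross terms are examined in turn.

We replace all three parts by a direct study of the phase
$\omega(R(s,x)-R(s,y))$ of $\Fc^*\Fc$, where $R$ is the bistatic distance.
Rationalizing the differences of square roots gives
\[
R(s,x)-R(s,y)=\mu\,\bigl(x_2^2-y_2^2+(x_1-y_1)\,m\bigr),\qquad \mu>0 .
\]
After $\mu$ is absorbed into $\omega$, the variable $s$ enters only through
the scalar $m(s,x,y)$. Wherever the phase is degenerate, $m$ has either
nonzero derivative in $s$ or a nondegenerate critical point. This leaves two
model integrals, which we compute. The orders $(3,0)$ come from an explicit
amplitude at the intersection of the Lagrangians. Apart from the definition
of $I^{p,l}$, we need only classical FIO theory and the Morse lemma.

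Several ingredients have precedents. The kernel formula \eqref{eq:K}, the
relation $C_2$, and the use of the ratio of the two antenna distances to
locate $C_2$ are in \cite{AFKNQ2}. Our factorization is an explicit variant
of Kuranishi's trick. It replaces the two antennas by one virtual antenna, an
idea familiar from dip moveout \cite{DMR}. Pushing an amplitude forward to
obtain a singular symbol is a device used by Greenleaf--Uhlmann \cite{GrU1}
and Felea--Greenleaf \cite{FG}. Lemma \ref{lem:symbol} is a version of a
known description of $I^{p,l}$ \cite{GrU2,dHUV}, and we include its proof.

Section \ref{sec:results} states the results. Section \ref{sec:prelim}
recalls the $I^{p,l}$ classes and computes the model integrals. Section
\ref{sec:forward} treats $\Fc$, and Section \ref{sec:normal} treats
$\Fc^*\Fc$, for both directions of motion at once. Appendix \ref{app:circle}
explains the thresholds in the main theorem.

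\section{Statements of the main results}\label{sec:results}

\subsection{The linearized scattering model}

Fix $h>0$ and $\alpha\ne\pm1$. At time $s>0$ the transmitter is at
$(\alpha s,0,h)$ and the receiver is at $(s,0,h)$. For a point
$x\in X=\rr^2$ on the ground, put
\begin{gather*}
A=\sqrt{(x_1-\alpha s)^2+x_2^2+h^2},\qquad
B=\sqrt{(x_1-s)^2+x_2^2+h^2},\\
R=A+B,\qquad L=(1-\alpha)s,\qquad D=\frac{\alpha}{A^2}+\frac1{B^2}.
\end{gather*}
We write $\At,\Bt$ for the values of $A,B$ at $(s,y)$, and
$\bar x=(x_1,-x_2)$. The gradient $\nabla R$ is taken in the ground variable.
The convex function $R(s,\cdot)$ has minimum $\sqrt{L^2+4h^2}$. For $(s,t)$ in
\[
O=\bigl\{(s,t): s>0,\ t>\sqrt{L^2+4h^2}\bigr\},
\]
the set $E(s,t)=\{x:R(s,x)=t\}$ is an ellipse with center
$((1+\alpha)s/2,0)$, and $\nabla R\neq0$ on it. The forward operator is
\begin{equation}\label{eq:F}
\Fc V(s,t)=\int e^{-i\omega(t-R(s,x))}a(s,t,x,\omega)V(x)\,dx\,d\omega .
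\end{equation}
Here $a\in S^2$ is any symbol of order $2$ in $\omega\in\rr$ that vanishes
for $(s,t)$ outside a compact set $Q\subset O$. All cutoffs applied to the
data in \cite{AFKNQ2} are included in $a$.

\begin{theorem}\label{thm:forward}
The operator $\Fc$ is an FIO of order $3/2$ with canonical relation
\[
\{(s,R,-\omega\,\partial_sR,\omega;\ x,\omega\nabla R):
(s,R)\in O,\ \omega\ne0\},
\]
parametrized by $(s,x,\omega)$. Its projections $\pi_L$ and $\pi_R$ are
singular exactly on $\Sigma_1=\{x_2=0\}$ and $\Sigma_2=\{D=0\}$. Away from
$\Sigma_1\cap\Sigma_2$, the map $\pi_L$ has a fold along both sets, while
$\pi_R$ has a blowdown along $\Sigma_1$ and a fold along $\Sigma_2$.
\end{theorem}

\subsection{Motion in the same direction: $\alpha\ge0$}

In this case $D>0$. Let $\Delta$ be the diagonal of $T^*X\setminus0$ and let
$C_1=\{(x,\xi;\bar x,\bar\xi):\xi\ne0\}$. These relations intersect cleanly
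in codimension $2$.

\begin{theorem}\label{thm:same}
If $\alpha\ge0$, then $\Fc^*\Fc\in I^{3,0}(\Delta,C_1)$.
\end{theorem}

\subsection{Motion in opposite directions: $\alpha<0$}

Put $\beta=\sqrt{-\alpha}$ and $s_0=h|1+\alpha|/(\beta(1-\alpha))$. For
$s>s_0$, let $t_s^-<t_s^+$ be the values of $R(s,\cdot)$ at the two points
\begin{equation}\label{eq:points}
\Bigl(\frac{2\alpha s}{1+\alpha}\pm h\sqrt{s^2/s_0^2-1},\ 0\Bigr).
\end{equation}
Define three subsets of $O$ by
\[
O_1=\{s<s_0\},\qquad O_2=\{s>s_0,\ t_s^-<t<t_s^+\},\qquad
O_3=\{s>s_0,\ t\notin[t_s^-,t_s^+]\}.
\]
The second artifact is given by
\begin{align*}
Z_2&=\Bigl\{(s,x,y):R(s,x)=R(s,y),\
\frac{\alpha}{A\At}+\frac1{B\Bt}=0,\ (x_2,y_2)\ne(0,0)\Bigr\},\\
C_2&=\{(x,\omega\nabla R(s,x);\ y,\omega\nabla R(s,y)):
(s,x,y)\in Z_2,\ \omega\ne0\}.
\end{align*}
The following is the main theorem of \cite{AFKNQ2}, where the forward
operator for $\alpha<0$ is called $\mathcal G$.

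\begin{theorem}\label{thm:main}
Let $\alpha<0$, $\alpha\ne-1$.
\begin{enumerate}
\item If $Q\subset O_1$, then $\Fc^*\Fc\in I^{3,0}(\Delta,C_1)$.
\item If $Q\subset O_2$, then
$\Fc^*\Fc\in I^{3,0}(\Delta,C_1)+I^{3,0}(\Delta,C_2)+I^{3,0}(C_1,C_2)$.
\item If $Q\subset O_3$, then $\Fc^*\Fc\in I^{3,0}(\Delta,C_1)$.
\end{enumerate}
Here $C_2$ is an immersed canonical relation that meets $\Delta$ and $C_1$
cleanly in codimension $1$. It is a two-sided fold on its open subset
$x_2y_2\ne0$, which contains both intersections.
\end{theorem}

\begin{remark}
We have made three points of the statement in \cite{AFKNQ2} precise. First,
the formulas there for $s_0$ and $t_s^\pm$ are those for $\alpha<-1$, to
which the remaining case is reduced by symmetry. Ours cover both cases.
Second, the two covectors in $C_2$ carry the same factor $\omega$. Third,
$C_2$ is called a two-sided fold there without the restriction $x_2y_2\ne0$.
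Remark \ref{rem:axis} shows that the restriction is necessary. Assertions
1--3 hold on all of $X\times X$.
\end{remark}

\section{Preliminaries: singularities and $I^{p,l}$ classes}\label{sec:prelim}

Suppose that a map between manifolds of equal dimension has corank one on a
hypersurface $\Sigma$, where its Jacobian vanishes simply. It has a
\emph{fold} if the kernel of its differential is transversal to $\Sigma$, and
a \emph{blowdown} if this kernel is everywhere tangent to $\Sigma$. A
canonical relation is a \emph{two-sided fold} if the only singularities of
its two projections are folds. We omit zero sections, and we identify
operators with their kernels and canonical relations with the corresponding
Lagrangians.

We use nondegenerate phase functions and parametrices of elliptic FIOs as in
\cite{Ho1}, and the following two standard facts
\cite[Section 18.2 and Appendix C.6]{Ho3}.

\smallskip
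\noindent\emph{Reduction of amplitudes.} Let $a(v,p,\theta)$ be a symbol in
$\theta\in\rr$, compactly supported in $v\in\rr$ locally uniformly in the
parameters $p$. Then
$\int e^{iv\theta}a\,d\theta=\int e^{iv\theta}a_1(p,\theta)\,d\theta$ for a
unique symbol $a_1$ of the same order. If $a=0$ for $(v,p)$ near $(0,p_0)$,
then $a_1$ has order $-\infty$ near $p_0$.

\smallskip
\noindent\emph{Morse lemma.} If a smooth real function $m(s,p)$ satisfies
$\partial_sm=0\ne\partial_s^2m$ at a point, then nearby
$m=m_0(p)\pm r(s,p)^2$, with $m_0$ and $r$ smooth and $\partial_sr\neq0$.

\subsection{The classes $I^{p,l}$}

We need intersections of codimension $k=1$ or $2$ over a four-dimensional
base. Split $w=(w_0,\dots,w_3)\in\rr^4$ into $w'=(w_1,\dots,w_k)$ and the
remaining variables $w''$, and split the dual variable $\xi$ in the same way.
The model pair is $\tilde\Lambda_0=N^*\{w=0\}$,
$\tilde\Lambda_1=N^*\{w''=0\}$.

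\begin{definition}[\cite{GuU}; see also {\cite[Section 3]{FG}}]\label{def:Ipl}
The class $I^{p,l}(\tilde\Lambda_0,\tilde\Lambda_1)$ consists, modulo smooth
functions, of the integrals
\begin{equation}\label{eq:GU}
\int e^{i((w'-v)\cdot\xi'+w''\cdot\xi''+v\cdot\sigma)}
a(w,v,\xi,\sigma)\,d\xi\,d\sigma\,dv,\qquad v,\sigma\in\rr^k,
\end{equation}
where, locally uniformly in $(w,v)$,
\[
|\partial_{w,v}^\gamma\partial_\xi^\delta\partial_\sigma^\epsilon a|
\le C_{\gamma\delta\epsilon}\langle\xi\rangle^{p-1+k/2-|\delta|}
\langle\sigma\rangle^{l-k/2-|\epsilon|}.
\]
If $\Lambda_0$ and $\Lambda_1$ meet cleanly in codimension $k$, then
$I^{p,l}(\Lambda_0,\Lambda_1)$ consists of the locally finite sums of
elements of $I^{p+l}(\Lambda_0\setminus\Lambda_1)$, elements of
$I^p(\Lambda_1\setminus\Lambda_0)$, and terms $Uu$. Here $u$ is in the model
class, and $U$ is an FIO of order zero whose canonical transformation
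microlocally takes the model pair to $(\Lambda_0,\Lambda_1)$. For an immersed
Lagrangian, each term is associated to an embedded local sheet.
\end{definition}

In particular, an element of $I^{3,0}$ has order $3$ on each Lagrangian away
from the other. This is the sense in which the artifacts can be as strong as
the true image.

\begin{lemma}\label{lem:symbol}
Let $g(w,\xi)$ be supported in $\{|\xi_0|\ge1,\ |\xi|\le C|\xi_0|\}$ and
smooth for $\xi'\neq0$. Suppose that, locally uniformly in $w$,
\begin{equation}\label{eq:est}
|\partial_w^\gamma\partial_{\xi''}^\delta\partial_{\xi'}^\epsilon g|
\le C_{\gamma\delta\epsilon}|\xi_0|^{2+k/2-|\delta|}\,|\xi'|^{-k/2-|\epsilon|}.
\end{equation}
Then $\int e^{iw\cdot\xi}g\,d\xi\in I^{3,0}(\tilde\Lambda_0,\tilde\Lambda_1)$.
\end{lemma}

\begin{proof}
Suppose first that $g$ is smooth and satisfies \eqref{eq:est} with
$\langle\xi'\rangle$ in place of $|\xi'|$. Take $\chi\in C_0^\infty(\rr^k)$
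equal to $1$ on the ball of radius $C$. Then
$a=(2\pi)^{-k}\chi(\xi'/\xi_0)\,g|_{\xi'=\sigma}$ satisfies the estimates of
Definition \ref{def:Ipl} for $(p,l)=(3,0)$. The $v$ integral in \eqref{eq:GU}
is $(2\pi)^k\delta(\sigma-\xi')$, so \eqref{eq:GU} is the given distribution.

In general, take $\psi\in C_0^\infty(\rr^k)$ equal to $1$ near $0$. The first
case applies to $(1-\psi(\xi'))g$. Since $|\xi'|^{-k/2}$ is locally
integrable, $g_0=\int e^{iw'\cdot\xi'}\psi g\,d\xi'$ is a symbol of order
$2+k/2$ in $\xi''$. Choose $\varphi\in C_0^\infty(\rr^k)$ such that
$\check\varphi(w')=\int e^{iw'\cdot\xi'}\varphi\,d\xi'$ has no zeros, for
instance a Gaussian times the autocorrelation of a bump function. Replacing
$\psi g$ by $\varphi(\xi')g_0/\check\varphi(w')$ does not change the
integral, and the first case applies again.
\end{proof}

\subsection{Two model integrals}

\begin{proposition}\label{prop:model}
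Let $b(z,r,\theta)$ be a symbol of order $4$ in $\theta\in\rr$, compactly
supported in $(z,r)\in\rr^4\times\rr$, and let
\[
u(z)=\int e^{i\theta(z_0+qz_1)}b(z,r,\theta)\,dr\,d\theta .
\]
\begin{enumerate}
\item If $q=r^2$, then $u\in I^{3,0}(N^*\{z_0=z_1=0\},\,N^*\{z_0=0\})$.
\item If $q=rz_2$, then $u\in I^{3,0}(N^*\{z_0=z_1=0\},\,N^*\{z_0=z_2=0\})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k=1$ in the first case and $k=2$ in the second. We pass to the model
pair by a Legendre transformation in $(z_2,z_3)$. Let $\kappa(\theta)$ be
smooth, zero for $|\theta|\le1$ and equal to $1$ for $|\theta|\ge2$. Set
\[
Wu(w)=\frac1{(2\pi)^2}\int
e^{i\theta(w_0-z_0+w_2z_2+w_3z_3)+i\tau(w_1-z_1)}
|\theta|\kappa(\theta)\,u(z)\,dz\,d\tau\,d\theta .
\]
On $\zeta_0\ne0$ this phase generates the canonical transformation
$(z,\zeta)\mapsto(w,\xi)$ given by
\[
w=\Bigl(z_0+\frac{z_2\zeta_2+z_3\zeta_3}{\zeta_0},\ z_1,\
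-\frac{\zeta_2}{\zeta_0},\ -\frac{\zeta_3}{\zeta_0}\Bigr),\qquad
\xi=(\zeta_0,\ \zeta_1,\ \zeta_0z_2,\ \zeta_0z_3).
\]
In both cases it takes the stated pair to
$(\tilde\Lambda_0,\tilde\Lambda_1)$. In any cone $|\zeta|<C|\zeta_0|$, the
operator $W$ is microlocally an elliptic FIO of order $1+2/2-8/4=0$. The
distribution $u$ has compact support and its wavefront set lies in such a
cone. (The part of $u$ removed by a conic frequency cutoff is a Schwartz
function, which $W$ maps into $C^\infty$.) Thus $u=UWu$ modulo $C^\infty$
for a microlocal parametrix $U$ of order zero. It remains to show that $Wu$
is in the model class.

By reduction of amplitudes with $v=z_0+qz_1$, we may replace $b$ by a symbol
independent of $z_0$ and compactly supported in $(z_1,z_2,z_3,r)$. Fourier
inversion in $z_0$ and $z_1$ then gives
\[
Wu(w)=\int e^{i\theta(w_0+qw_1+z_2w_2+z_3w_3)}\,|\theta|\,
(\kappa b)(w_1,z_2,z_3,r,\theta)\,dr\,dz_2\,dz_3\,d\theta .
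\]
Substitute $\xi=\theta\,(1,q,z_2,z_3)$, with Jacobian
$|\theta|^3|\partial_rq|$. This is legitimate because the integral converges
absolutely once a cutoff in $\theta=\xi_0$ is inserted. We obtain
$Wu=\int e^{iw\cdot\xi}g\,d\xi$, where
\[
g=\frac k2\,|\xi_0|^{k/2-2}\,|\xi_k|^{-k/2}\sum_r
(\kappa b)\Bigl(w_1,\frac{\xi_2}{\xi_0},\frac{\xi_3}{\xi_0},r,\xi_0\Bigr).
\]
For $k=1$ the sum is over the real solutions of $r^2=\xi_1/\xi_0$. For $k=2$
it has the single term $r=\xi_1/\xi_2$.

Since $r,z_2,z_3$ are bounded, we have $|\xi|\le C|\xi_0|$ and
$|\xi'|\le C|\xi_k|$ on the support of $g$. In particular $g$ is smooth for
$\xi'\ne0$. Under the substitution, the vector fields $\xi_0\partial_{\xi''}$
and $\xi_k\partial_{\xi'}$ become combinations of
$\theta\partial_\theta,\partial_r,\partial_{z_2},\partial_{z_3}$ with
coefficients polynomial in $(r,z_2,z_3)$. For the latter fields, explicitly,
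\[
\xi_1\partial_{\xi_1}=\tfrac12r\partial_r\quad(k=1);\qquad
\xi_2\partial_{\xi_1}=\partial_r,\quad
\xi_2\partial_{\xi_2}=z_2\partial_{z_2}-r\partial_r\quad(k=2).
\]
All these fields preserve $S^4$. Hence $g$ satisfies \eqref{eq:est}, and
Lemma \ref{lem:symbol} applies.
\end{proof}

\section{Analysis of the forward operator $\Fc$}\label{sec:forward}

We start from
\begin{equation}\label{eq:AB}
A^2-B^2=L\,\bigl(2x_1-(1+\alpha)s\bigr).
\end{equation}
For fixed $s$, this shows that $(A,B)$ and $(x_1,x_2^2)$ are related by a
diffeomorphism. Thus $x\mapsto(A,B)$ identifies only $x$ and $\bar x$. It is
a local diffeomorphism for $x_2\neq0$ and has a fold along $x_2=0$.

\begin{lemma}\label{lem:R}
With $c=s(A+\alpha B)/R$, we have
\begin{gather}
\partial_sR=\frac Rs+\frac{R^2-L^2}{2L}\Bigl(\frac\alpha A-\frac1B\Bigr),
\label{eq:Rs}\\
\nabla R=\Bigl(\frac1A+\frac1B\Bigr)(x_1-c,\ x_2),\qquad
\partial_sc=\tfrac12\bigl((x_1-c)^2+x_2^2+h^2\bigr)D. \label{eq:c}
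\end{gather}
For fixed $x$, the function $D$ has at most one zero in $s>0$, and that zero
is simple. In particular, $\partial_s^2c\ne0$ wherever $D=0$.
\end{lemma}

\begin{proof}
From \eqref{eq:AB} and $A^2-B^2=R(2A-R)=R(R-2B)$ we get
\[
\frac{x_1-\alpha s}A=\frac RL-\frac{R^2-L^2}{2LA},\qquad
\frac{x_1-s}B=\frac{R^2-L^2}{2LB}-\frac RL .
\]
Multiplying by $-\alpha$ and $-1$ respectively and adding gives
\eqref{eq:Rs}.

The formula for $\nabla R$ is immediate. Let $\rho=\sqrt{x_2^2+h^2}$, and
write $x_1-\alpha s=\rho\tan\phi_T$ and $x_1-s=\rho\tan\phi_R$ with angles in
$(-\pi/2,\pi/2)$. Then
\[
\frac{x_1-c}\rho=\frac{\sin\phi_T+\sin\phi_R}{\cos\phi_T+\cos\phi_R}
=\tan\frac{\phi_T+\phi_R}2,\qquad \partial_s(\phi_T+\phi_R)=-\rho D,
\]
which gives $\partial_sc$. Finally, $D$ can vanish only if $\alpha<0$, and
\begin{equation}\label{eq:D}
\frac{A^2B^2}{s}\,D=(1+\alpha)\Bigl(\frac{|x|^2+h^2}s+\alpha s\Bigr)-4\alpha x_1 .
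\end{equation}
For $\alpha<0$, $\alpha\ne-1$, the $s$ derivative of the right side never
vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forward}]
The phase in \eqref{eq:F} parametrizes the conormal bundle of $\{t=R\}$, and
$\nabla R\ne0$ over $O$. This gives the canonical relation and the order
$2+1/2-4/4=3/2$.

By \eqref{eq:Rs} and $R>|L|$, a change of coordinates in the target turns
$\pi_L$ into $(s,A+B,\alpha/A-1/B,\omega)$. This map factors through the fold
$x\mapsto(A,B)$. At fixed $t=A+B$, the other factor is
$A\mapsto\alpha/A-1/(t-A)$. Its derivative is $-D$, and its second derivative
$2\alpha/A^3-2/B^3$ is negative when $\alpha<0$. The claims about $\pi_L$
follow.

In the coordinates $s$, $x$ and $\lambda=\omega(1/A+1/B)$, we have
$\pi_R=(x,\lambda(x_1-c),\lambda x_2)$, with Jacobian
$\pm\lambda x_2\,\partial_sc$. On $\Sigma_1\setminus\Sigma_2$ we have
$x_1\ne c$, so the kernel is a line. It lies in $\{dx=0\}$ and is therefore
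tangent to $\Sigma_1$. On $\Sigma_2\setminus\Sigma_1$ the kernel is spanned
by $\partial_s$, and $\partial_s^2c\ne0$.
\end{proof}

\section{Analysis of the imaging operator $\Fc^*\Fc$}\label{sec:normal}

\subsection{The kernel and its critical set}

By reduction of amplitudes with $v=R-t$, we may replace $a$ in \eqref{eq:F}
by a symbol $a_1(s,x,\omega)\in S^2$. Parseval's formula in $t$ then gives
the kernel of $\Fc^*\Fc$ as
\begin{equation}\label{eq:K}
K(x,y)=\int e^{i\Phi}\,b(s,x,y,\omega)\,ds\,d\omega,\qquad
\Phi=\omega\bigl(R(s,x)-R(s,y)\bigr),
\end{equation}
where $b=2\pi\,\overline{a_1(s,x,-\omega)}\,a_1(s,y,-\omega)\in S^4$. This
amplitude has compact support in $s$, and it has order $-\infty$ where
$(s,R(s,x))\notin Q$.

Let $Z$ be the set of $(s,x,y)$ at which $\Phi$ is stationary in
$(s,\omega)$ for $\omega\neq0$. By \eqref{eq:Rs}, its equations are
\begin{equation}\label{eq:Z}
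A+B=\At+\Bt,\qquad (A-\At)\Bigl(\frac\alpha{A\At}+\frac1{B\Bt}\Bigr)=0 .
\end{equation}
On $Z$, the factor $A-\At$ vanishes exactly when $y\in\{x,\bar x\}$. The
other factor vanishes exactly when $\alpha<0$ and
\begin{equation}\label{eq:ratio}
(A/B)\,(\At/\Bt)=\beta^2 .
\end{equation}
Note also that $D=0$ means $A/B=\beta$.

\begin{lemma}\label{lem:types}
Apart from the points with $y=x$ and $x_2=D=0$, every point of $Z$ is of one
of the following types:
\begin{itemize}
\item[(a)] $x_2D(s,x)\ne0$ or $y_2D(s,y)\ne0$;
\item[(b)] $y=x$, $x_2=0$ and $D\neq0$;
\item[(c)] $y\in\{x,\bar x\}$, $x_2\ne0$ and $D=0$.
\end{itemize}
\end{lemma}

\begin{proof}
This is clear if $y\in\{x,\bar x\}$. Otherwise \eqref{eq:ratio} holds with
two distinct ratios. Neither ratio equals $\beta$, so $D\ne0$ at both points.
If (a) fails, then $x$ and $y$ are the two ends of an ellipse $E(s,t)$ on the
$x_1$ axis. By symmetry $\At=B$ and $\Bt=A$. Then \eqref{eq:ratio} gives
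$\alpha=-1$, which is excluded.
\end{proof}

To bring $\Phi$ to normal form, write $A-\At=(A^2-\At^2)/(A+\At)$, and
likewise for $B-\Bt$. Adding the two gives
\begin{equation}\label{eq:factor}
\Phi=\omega\mu\,\bigl(x_2^2-y_2^2+(x_1-y_1)\,m\bigr),
\end{equation}
with the smooth functions
\[
\mu=\frac1{A+\At}+\frac1{B+\Bt}>0,\qquad
m=x_1+y_1-\frac{2s}\mu\Bigl(\frac\alpha{A+\At}+\frac1{B+\Bt}\Bigr).
\]
For $y\in\{x,\bar x\}$ and every $s$, we have
\begin{equation}\label{eq:m}
m=2\,(x_1-c(s,x)).
\end{equation}

\subsection{Proof of Theorems \ref{thm:same} and \ref{thm:main}}

Under the hypotheses of either theorem, $x_2$ and $D$ have no common zero on
$E(s,t)$ for $(s,t)\in Q$. For $\alpha<0$ this is Lemma \ref{lem:circle}.
Hence every point of the compact set
\[
Z_Q=\{(s,x,y)\in Z:(s,R(s,x))\in Q\}
\]
is of type (a), (b) or (c). The part of \eqref{eq:K} supported away from
$Z_Q$ is smooth. By a finite partition of unity in $(s,x,y)$, we may assume
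that $b$ is supported in a small neighborhood of one point of $Z_Q$.

\medskip
\noindent\textbf{Type (a).} Suppose that $x_2D(s,x)\ne0$; the other case is
symmetric. Since $\pi_L$ is nonsingular there, the $x$ differentials of $R$
and $\partial_sR$ are independent. Thus $\Phi$ is a nondegenerate phase in
the homogeneous variables $(\omega,\omega s)$. In these variables the
amplitude is $b/|\omega|$, so we have a Lagrangian distribution of order
$3+2/2-4/4=3$. Only one of the two factors in \eqref{eq:Z} vanishes at our
point, because $D\ne0$. The distribution therefore belongs to
\[
I^3(\Delta\setminus C_1),\qquad I^3(C_1\setminus\Delta)\qquad\text{or}\qquad
I^3(C_2\setminus\Delta),
\]
according as the point has $y=x$, has $y=\bar x$, or lies in $Z_2$. By
definition, the first two classes lie in $I^{3,0}(\Delta,C_1)$ and the third
lies in $I^{3,0}(\Delta,C_2)$.

\medskip
\noindent\textbf{Type (b).} Since $x_2=0$ and $\nabla R\ne0$, equations
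\eqref{eq:c} and \eqref{eq:m} give $m\ne0$. Since $D\ne0$, they give
$\partial_sm\ne0$. We may therefore replace $(s,\omega)$ by $r=1/m$ and
$\theta=\omega\mu m$, and the amplitude stays in $S^4$. In the coordinates
\[
z=(x_1-y_1,\ x_2-y_2,\ x_2+y_2,\ x_1+y_1),
\]
formula \eqref{eq:factor} reads $\Phi=\theta(z_0+rz_1z_2)$. Also
$\Delta=N^*\{z_0=z_1=0\}$ and $C_1=N^*\{z_0=z_2=0\}$. By Proposition
\ref{prop:model}, this piece is in $I^{3,0}(\Delta,C_1)$.

\medskip
\noindent\textbf{Type (c).} Now Lemma \ref{lem:R} and \eqref{eq:m} give
$\partial_sm=0\ne\partial_s^2m$. By the Morse lemma, $m=m_0(x,y)\pm r^2$.
Replace $(s,\omega)$ by $r$ and $\theta=\omega\mu$, and put
\[
z_0=x_2^2-y_2^2+(x_1-y_1)\,m_0(x,y),\qquad z_1=\pm(x_1-y_1).
\]
As $x_2\ne0$, these two functions extend to local coordinates $z$ on
$X\times X$. Formula \eqref{eq:factor} reads $\Phi=\theta(z_0+r^2z_1)$, and
again the amplitude is in $S^4$. Locally $N^*\{z_0=z_1=0\}$ is $\Delta$ or
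$C_1$, according as our point has $y=x$ or $y=\bar x$.

We claim that locally $Z_2=\{z_0=r=0\}$. The new form of $\Phi$ shows that
$Z=\{z_0=rz_1=0\}$. Where $z_1\ne0$, we have $Z_2=Z$ by \eqref{eq:Z}, as
claimed. At a point of $Z$ with $z_1=0$ we have $y\in\{x,\bar x\}$. Such a
point is in $Z_2$ exactly when $D=0$, that is, when $\partial_sm=0$, that is,
when $r=0$. This proves the claim.

On $Z_2$ we thus have $d_z\Phi=\theta\,dz_0$, so the local sheet of $C_2$ is
$N^*\{z_0=0\}$. By Proposition \ref{prop:model}, this piece is in
$I^{3,0}(\Delta,C_2)$ or $I^{3,0}(C_1,C_2)$.

\medskip
\noindent\textbf{Summing the pieces.} Assertion 2 of Theorem \ref{thm:main}
follows at once. Suppose next that $Q$ lies in $O_1$ or $O_3$. By Lemma
\ref{lem:circle}, $A/B-\beta$ has no zero on the connected curve $E(s,t)$ for
$(s,t)\in Q$. It has constant sign there, so \eqref{eq:ratio} is impossible
and $Z_Q\cap Z_2=\emptyset$. For $\alpha\ge0$ the set $Z_2$ is empty. In
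these cases every piece is in $I^{3,0}(\Delta,C_1)$, which proves assertions
1 and 3 and Theorem \ref{thm:same}.

\medskip
\noindent\textbf{The relation $C_2$.} Every point of $Z_2$ is of type (a) or
(c), so the local descriptions above show that $C_2$ is an immersed canonical
relation. It meets $\Delta$ or $C_1$ only at points of type (c). There the
two relations are $N^*\{z_0=0\}$ and $N^*\{z_0=z_1=0\}$, which meet cleanly
in codimension $1$.

On $Z_2$, the equations $\At+\Bt=A+B$ and \eqref{eq:ratio} determine
$(\At,\Bt)$ smoothly from $(s,x)$. Where $y_2\ne0$, they therefore determine
$y$ locally as a smooth function of $(s,x)$. Then $(s,x,\omega)$ are local
coordinates on $C_2$, and the left projection of $C_2$ is
$(x,\omega\nabla R)$. This is the map $\pi_R$ of Theorem \ref{thm:forward},
which has only folds where $x_2\ne0$. Exchanging $x$ and $y$ treats the right
projection. \qed

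\begin{remark}\label{rem:axis}
The last paragraph also shows that the left projection of $C_2$ has a
blowdown where $x_2=0\ne y_2$. Such points occur over every $(s,t)\in O_2$.
Indeed, by \eqref{eq:AB} the ratio $A/B$ is a strictly monotone function of
$x_1$ on $E(s,t)$. It fills an interval $[1/\nu,\nu]$, which has $\beta$ in
its interior by Lemma \ref{lem:circle}. Take $x$ on the axis with ratio $\nu$
if $\beta>1$, and with ratio $1/\nu$ if $\beta<1$. The ratio that
\eqref{eq:ratio} requires of $y$ is then interior to the interval, so it is
attained with $y_2\ne0$.
\end{remark}

\subsection{Spotlighting}

The same pieces give the result of \cite{AFKNQ2} on one-sided illumination.

\begin{theorem}
Let $\alpha<0$, $\alpha\neq-1$, and let $Q\subset O$ be compact. If $a$ is
supported in $x_2\ge\varepsilon$, or in $x_2\le-\varepsilon$, for some
$\varepsilon>0$, then $\Fc^*\Fc\in I^{3,0}(\Delta,C_2)$.
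\end{theorem}

\begin{proof}
Now $x_2y_2>0$ on the support of $b$. Only types (a) and (c) occur, and
$y\ne\bar x$. It remains to check that a piece of type (a) with $y=x$ avoids
$C_2$. A covector of $\Delta\cap C_2$ over $x$ is parallel to
$\nabla R(s_*,x)$, where $s_*$ is the only zero of $D(\cdot,x)$. For
$s\ne s_*$, Rolle's theorem and \eqref{eq:c} give $c(s,x)\ne c(s_*,x)$. Hence
$\nabla R(s,x)$ is not parallel to $\nabla R(s_*,x)$, and the piece is in
$I^3(\Delta\setminus C_2)$.
\end{proof}

\appendix
\section{The thresholds $s_0$ and $t_s^\pm$}\label{app:circle}

\begin{lemma}\label{lem:circle}
Let $\alpha<0$, $\alpha\ne-1$. If $(s,t)\in O_1\cup O_3$, then $D$ has no
zero on $E(s,t)$. If $(s,t)\in O_2$, then $D$ has zeros on $E(s,t)$, and none
of them lies on the $x_1$ axis.
\end{lemma}

\begin{proof}
Completing the square in \eqref{eq:D} shows that $D=0$ is equivalent to
\[
\Bigl(x_1-\frac{2\alpha s}{1+\alpha}\Bigr)^2+x_2^2
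=h^2\Bigl(\frac{s^2}{s_0^2}-1\Bigr).
\]
This set is empty for $s<s_0$. For $s>s_0$ it is a circle that crosses the
$x_1$ axis at the points \eqref{eq:points}. On the circle $A=\beta B$, so
$A^2-B^2=R^2(\beta-1)/(\beta+1)$. By \eqref{eq:AB}, $R$ is a strictly
monotone function of $x_1$ there. It therefore takes exactly the values in
$[t_s^-,t_s^+]$, and its values on the axis are the two endpoints.
\end{proof}

\end{document}
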